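\documentclass[12pt]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=3cm]{geometry}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{oss}[teo]{Remark}
\newtheorem{ex}[teo]{Example}

\newcommand{\bs}{\boldsymbol}
\newcommand{\al}{\bs{\alpha}}
\newcommand{\be}{\bs{\beta}}
\newcommand{\ga}{\bs{\gamma}}
\newcommand{\de}{\bs{\delta}}
\newcommand{\eps}{\bs{\epsilon}}
\newcommand{\e}{\bs{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Nb}{\overline{\N}}
\newcommand{\Sbar}{\overline{S}}
\newcommand{\Ab}{\overline{A}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}

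\title{Realization of good semigroups as value semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Every numerical semigroup is the value semigroup of a monomial curve, but some good subsemigroups of $\N^d$ are not value semigroups of complex curves. We prove that every local good semigroup is the value semigroup of an explicit curve singularity over $\Q$, parametrized by monomials with radical coefficients. The residue degrees of its branches are bounded in terms of the multiplicity alone, and any such bound must be at least exponential. We also characterize the value semigroups of one-dimensional analytically unramified local rings with infinite residue field. Finally we show that, in each multiplicity, those of complex curves are described by finitely many linear inequalities and congruences on the Ap\'ery set.
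\end{abstract}

\noindent\emph{Mathematics Subject Classification 2010:} 13A18, 14H20, 20M14, 20M25.

\section*{Introduction}

\emph{Good semigroups} were introduced by Barucci, D'Anna and Fr\"oberg in \cite{BDF}, following work on the values of curves with several branches in \cite{Ga}, \cite{De} and \cite{CDK}. They are the submonoids of $\N^d$ satisfying three axioms, (G1), (G2) and (G3). These axioms hold for the value semigroup of a one-dimensional analytically unramified ring, provided that its residue field is large enough and that the ring is \emph{residually rational}, which means that the normalization does not enlarge the residue field.

For $d=1$ good semigroups are the numerical semigroups, and each of them comes with a ring, namely $k[[t^s : s\in S]]$. For $d\geq 2$ the analogous ring $k[[t^{\al}:\al\in S]]$ can have more values than $S$, because a difference of two monomials may vanish on one branch and not on another. In fact some good semigroups are not the value semigroup of any residually rational ring \cite[Example 2.16]{BDF}. Realization theorems are known for special classes, such as Arf semigroups \cite{BDF} and the semigroups of plane curves \cite{DDGMM}. In general, as recalled in \cite{GMM}, a good semigroup has had no ring attached to it, and no characterization of value semigroups has been available. The theory has therefore been developed by combinatorial methods. In particular it is proved in \cite{DGM} for $d=2$, and in \cite{GMM} for every $d$, that the Ap\'ery set of a good semigroup of multiplicity $m$ splits into exactly $m$ levels.

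In this article we use that theorem to attach a curve to every good semigroup. We select fewer than $2^m$ vectors $\al^{(1)},\ldots,\al^{(r)}$, possibly with infinite components: the least nonzero element of $S$ and certain elements of the Ap\'ery set. We prove that, for $\ell\geq m^2$ and distinct primes $p_1,\ldots,p_r$ not dividing $\ell$, the ring
\[
\Q\big[\big[\sqrt[\ell]{p_1}\;t^{\al^{(1)}},\ldots,\sqrt[\ell]{p_r}\;t^{\al^{(r)}}\big]\big]
\]
has $d$ branches and value semigroup exactly $S$ (Theorem \ref{main} and Corollary \ref{overQ}). One more square root gives a Gorenstein ring with the same semigroup.

It is elementary that coefficients of very large degree prevent all cancellations below the conductor. This observation already shows that, if residual rationality is not required, value semigroups are characterized by (G1) and (G3) (Theorem \ref{char}). The substance of Theorem \ref{main} is that the degree does not depend on the conductor: one number field serves for all good semigroups of multiplicity $m$. Cancellations then do occur, and we must prove that they never lead outside $S$. This depends on (G2), and it is false without it (Example \ref{nog2}).

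Our rings are in general not residually rational, so their lengths cannot be read from $S$. This is unavoidable, since residue degrees exponential in $m$ are sometimes necessary (Proposition \ref{lower}). For complex curves we do not obtain a characterization valid in all multiplicities at once. We do obtain a finite and computable one in each multiplicity (Theorem \ref{complex}).

The paper is organized as follows. In Section 1 we fix the notation and add to a semigroup its points at infinity. In Section 2 we study the absolute elements of the Ap\'ery set. The use of absolute elements as generators goes back to \cite{Ga} and \cite{De}, and it was developed with infinite components in \cite{CH} and \cite{MZ}; what we need here is a bound on their number. In Section 3 we prove the key result, which says that every linear combination of $\ell$-th powers of monomials of $S$ has its value in $S$ (Theorem \ref{powers}). In Section 4 we construct the curve. In Section 5 we discuss the role of the residue fields.

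\section{Good semigroups and their points at infinity}

Set $I=\{1,\ldots,d\}$. We order $\N^d$ componentwise and write $\al\wedge\be$ for the componentwise minimum. For a submonoid $S\subseteq\N^d$ consider the following conditions.
\begin{itemize}
\item[(G1)] $S$ is closed under $\wedge$.
\item[(G2)] If $\al\neq\be$ are in $S$ and $\alpha_i=\beta_i$, then some $\eps\in S$ satisfies $\eps\geq\al\wedge\be$, $\epsilon_i>\alpha_i$, and $\epsilon_j=\min(\alpha_j,\beta_j)$ whenever $\alpha_j\neq\beta_j$.
\item[(G3)] $\bs c+\N^d\subseteq S$ for some $\bs c$.
\end{itemize}
The monoid is \emph{good} if all three hold, and \emph{local} if its nonzero elements have no zero component. Every good semigroup is a direct product of local ones \cite{BDF}, and value semigroups of products of rings are products. Hence we consider only the local case.

In this section $S$ is a local submonoid satisfying (G1) and (G3). It has a least nonzero element $\e=(e_1,\ldots,e_d)$, and its \emph{multiplicity} is $m=e_1+\cdots+e_d$.

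\begin{lem}\label{trunc}
There is an integer $n\geq1$ such that $\bs n=(n,\ldots,n)$ belongs to $S$ and, for every $\al\in\N^d$, we have $\al\in S$ if and only if $\al\wedge\bs n\in S$.
\end{lem}

\begin{proof}
Take $\bs c$ as in (G3), and group the elements $\al\in\N^d$ into finitely many classes according to the value of $\al\wedge\bs c$. If $\al\leq\al'$ are in the same class and $\al'\in S$, then $\al=\al'\wedge\max(\al,\bs c)\in S$. Thus the elements of a class which are not in $S$ are closed upwards in that class. By Dickson's lemma they have finitely many minimal elements. Choose $n\geq 1$ with $\bs n$ above $\bs c$ and above all these minimal elements. Then $\al\notin S$ implies $\al\wedge\bs n\notin S$. The other implication is (G1).
\end{proof}

\begin{defi}
Let $\Nb=\N\cup\{\infty\}$. With $n$ as in the lemma, set
\[
\Sbar=\{\al\in\Nb^d : \al\wedge\bs n\in S\}.
\]
The \emph{support} of $\al\in\Nb^d$ is $\supp\al=\{i\in I:\alpha_i<\infty\}$.
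\end{defi}

\begin{oss}\label{bar}
The set $\Sbar$ does not change if $n$ is increased. It is closed under $+$ and $\wedge$, and $\Sbar\cap\N^d=S$. If $S$ is good, then (G2) holds in $\Sbar$ whenever $\alpha_i=\beta_i<\infty$. Indeed, take $n$ larger than the finite components of $\al$ and $\be$, apply (G2) to $\al\wedge\bs n$ and $\be\wedge\bs n$, and replace by $\infty$ the components of the result which are at least $n$.
\end{oss}

Let $(R,\mathfrak m,k)$ be a one-dimensional Noetherian analytically unramified local ring. \emph{We always assume that $k$ is infinite.} The normalization $\overline R$ is finite over $R$ and is a principal ideal ring. Its maximal ideals $\mathfrak n_1,\ldots,\mathfrak n_d$ define normalized discrete valuations $v_1,\ldots,v_d$, which we call the \emph{branches} of $R$. Set $v=(v_1,\ldots,v_d)$. The \emph{value semigroup} $v(R)\subseteq\N^d$ is the set of values of the non-zero-divisors of $R$, and the numbers $[\overline R/\mathfrak n_i:k]$ are the \emph{residue degrees}. If $R$ is moreover a complete $k$-algebra, we call it a \emph{curve singularity over $k$}.

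\begin{oss}\label{necessary}
For $f,g\in R$ we have $v(f+\lambda g)=v(f)\wedge v(g)$ for every unit $\lambda$ outside at most $d$ residue classes. Hence $v(R)$ satisfies (G1). It satisfies (G3) because the conductor $R:\overline R$ contains a non-zero-divisor, and it is local because every $\mathfrak n_i$ lies over $\mathfrak m$.
\end{oss}

Our rings will be subrings of $K[[t]]^d$ for a finite extension $K$ of $k$. For $f\in K[[t]]^d$ we denote by $\ord f\in\Nb^d$ the vector of the orders of its components. For $\al\in\Nb^d$ we set $t^{\al}=(t^{\alpha_1},\ldots,t^{\alpha_d})$, where $t^\infty=0$.

\begin{lem}\label{recognize}
Let $K$ be a finite extension of an infinite field $k$, let $y_1,\ldots,y_r\in(tK[[t]])^d$, and let $R=k[[y_1,\ldots,y_r]]\subseteq K[[t]]^d$. Then $\ord R$ is closed under $+$ and $\wedge$. If $\ord R=\Sbar$, then $R$ is a curve singularity over $k$ with $d$ branches, its residue degrees are at most $[K:k]$, and $v(R)=S$.
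\end{lem}

\begin{proof}
The first assertion follows as in Remark \ref{necessary}. The ring $R$ is a reduced quotient of a power series ring over $k$. Suppose $\ord R=\Sbar$ and take $x\in R$ with $\ord x=\e$. Then $K[[t]]^d$ is finite over $k[[x]]$, so $\dim R=1$.

The kernels $\mathfrak p_i$ of the $d$ projections $R\to K[[t]]$ are non-maximal primes with zero intersection. They are distinct, because $\Sbar$ has an element with support $\{i\}$ for every $i$. Hence they are the minimal primes of $R$. The normalization of the complete domain $R/\mathfrak p_i$ is a discrete valuation ring contained in $K[[t]]$, and its residue field is contained in $K$. Its normalized valuation is the order in $t$, since all large integers occur as orders.
\end{proof}

\section{Absolute elements of the Ap\'ery set}

In this section and in the next two, $S$ is a local good semigroup of multiplicity $m$. Its \emph{Ap\'ery set} is $A=S\setminus(\e+S)$, and we set $\Ab=\Sbar\setminus(\e+\Sbar)$. We write $\al\ll\be$ if $\alpha_i<\beta_i$ for every $i\in\supp\be$. We recall the following result.

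\begin{teo}[{\cite[Theorem 4.4 and Remark 2.2]{GMM}}]\label{levels}
The set $A$ has a partition into $m$ levels $A_1,\ldots,A_m$ such that, if $\al\in A_i$, $\be\in A_j$ and $\al\ll\be$, then $i<j$.
\end{teo}

\begin{cor}\label{chain}
If $\be^{(1)}\ll\cdots\ll\be^{(s)}$ are elements of $\Ab$, then $s\leq m$.
\end{cor}

\begin{proof}
Take $n$ as in Lemma \ref{trunc}, and take $n'\geq n+m$ larger than all the finite components of the given elements. In $\be^{(h)}$ replace each infinite component by $n'+h$. The new elements belong to $S$ and not to $\e+S$, and they still form a chain for $\ll$. Hence they lie in distinct levels.
\end{proof}

\begin{defi}
An element $\al\in\Sbar$ with non-empty support is \emph{absolute} if the only $\be\in\Sbar$ such that $\be\geq\al$ and $\beta_j=\alpha_j$ for some $j\in\supp\al$ is $\al$ itself. For $i\in I$ and $a\in\N$ we consider the \emph{slice}
\[
H_i(a)=\{\be\in\Sbar:\beta_i=a\}.
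\]
\end{defi}

\begin{lem}\label{slice}
Every element of $H_i(a)$ lies below a maximal element of $H_i(a)$, and these maximal elements are absolute.
\end{lem}

\begin{proof}
Take $n$ as in Lemma \ref{trunc}. In an element of the slice we may replace by $\infty$ all the components, other than the $i$-th, which are at least $n$. Only finitely many elements are obtained in this way, and the first assertion follows.

Let $\al$ be maximal in $H_i(a)$. Suppose that $\be\in\Sbar$, $\be\geq\al$, $\be\neq\al$ and $\beta_j=\alpha_j<\infty$. By maximality $\beta_i>\alpha_i$. By Remark \ref{bar} we can apply (G2) at the index $j$. We get $\eps\geq\al$ with $\epsilon_j>\alpha_j$ and $\epsilon_i=\alpha_i$, a contradiction.
\end{proof}

We say that two elements have the same \emph{class modulo $\e$} if they have the same support $J$ and their $i$-th components are congruent modulo $e_i$ for every $i\in J$. There are $\prod_i(e_i+1)-1<2^m$ classes with non-empty support. Let $\mathcal G$ be the set of the absolute elements belonging to $\Ab$. Since $S$ is local, $\bs0\in\mathcal G$. For $d=1$ this is the usual Ap\'ery set, and the next result shows that it keeps its two basic properties for every $d$.

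\begin{prop}\label{gens}
The following assertions hold.
\begin{enumerate}
\item Each class modulo $\e$ contains at most one element of $\mathcal G$. In particular $|\mathcal G|<2^m$.
\item Every element of $\Sbar$ with non-empty support is an infimum of finitely many elements of $\mathcal G+\N\e$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Let $\al,\be\in\mathcal G$ be in the same class, with support $J$. After exchanging them if necessary, the integer $q=\max_{i\in J}(\alpha_i-\beta_i)/e_i$ is non-negative. Then $\be+q\e\geq\al$, with equality at some index in $J$. Since $\al$ is absolute, $\al=\be+q\e$. Since $\al\in\Ab$, we have $q=0$.

2. Let $\ga\in\Sbar$. For each $i\in\supp\ga$ choose a maximal element $\be^{(i)}\geq\ga$ of $H_i(\gamma_i)$. Then $\ga$ is the infimum of the $\be^{(i)}$. Write $\be^{(i)}=\al+q\e$ with $\al\in\Sbar$ and $q$ as large as possible. Then $\al\in\Ab$. Moreover $\al$ is maximal in $H_i(\alpha_i)$, because adding $q\e$ to a larger element would contradict the maximality of $\be^{(i)}$. By Lemma \ref{slice}, $\al\in\mathcal G$.
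\end{proof}

\begin{ex}\label{example}
Let $S\subseteq\N^2$ be the value semigroup of the complex plane curve parametrized by $x=(t^4,t)$, $y=(t^6+t^7,0)$. Here $\e=(4,1)$, $m=5$, and
\[
\mathcal G=\{(0,0),\ (13,3),\ (6,\infty),\ (12,\infty),\ (19,\infty),\ (25,\infty),\ (\infty,6)\}.
\]
The absolute element $(13,3)$ is the value of $y^2-x^3$. The corresponding difference of monomials is $(t^{(6,\infty)})^2-(t^{(4,1)})^3=(0,-t^3)$. Its order is $(\infty,3)$, which is not in $\Sbar$. So the ring generated by the monomials $t^{\al}$, $\al\in\Sbar$, has too many values, even though $S$ is a value semigroup.
\end{ex}

\section{Cancellations among powers of monomials}

In this section we show that the problem seen in Example \ref{example} disappears for high powers of the monomials, and that the required exponent depends only on $m$.

The idea is the following. Fix a branch $i$ and a level $T$. On the branches which $S$ cannot distinguish from $i$ up to level $T$, a combination of monomials has the same cancellations as on $i$. The next lemma produces an element of $\Sbar$, of size proportional to $T$, which is infinite on all the other branches.

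\begin{lem}\label{separation}
Let $i\in I$ and let $T\geq1$ be a real number. There exist an integer $u$ with $0\leq u\leq m(m-1)T$ and an element $\be\in\Sbar$, with support $J$, such that:
\begin{enumerate}
\item $\be\geq u\e$ and $\beta_i=ue_i$;
\item if $\ga\in\Sbar$ and $\gamma_j/e_j\leq T$ for some $j\in J$, then $\gamma_j/e_j$ takes the same value for all $j\in J$.
\end{enumerate}
\end{lem}

\begin{proof}
Set $\be^{(0)}=\bs0$, the only element of $H_i(0)$. For $q\geq1$ choose a maximal element $\be^{(q)}$ of $H_i(qe_i)$ such that
\[
\be^{(q)}\geq\be^{(q-1)}+\e .
\]
By Lemma \ref{slice} all these elements are absolute. They form a chain for $\ll$, so by Corollary \ref{chain} at most $m$ of them belong to $\Ab$. One of these is $\be^{(0)}$.

If $\be^{(q)}\notin\Ab$, then $\be^{(q)}-\e$ is an element of $H_i((q-1)e_i)$ lying above $\be^{(q-1)}$. By maximality, $\be^{(q)}=\be^{(q-1)}+\e$. Thus this equality fails for at most $m-1$ values of $q\geq1$.

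Let $L=\lfloor mT\rfloor$. One of the $m$ intervals $(aL,(a+1)L]$, with $0\leq a\leq m-1$, contains none of these values. For such an $a$ set $u=aL$ and $\be=\be^{(u)}$. Then $u\leq m(m-1)T$, assertion 1 holds, and
\begin{equation}\label{stable}
\be+q\e\ \text{ is absolute for every integer $q$ with }0\leq q\leq L .
\end{equation}

Now take $\ga$ as in assertion 2, and let $h\in J$ be an index at which $\gamma_h/e_h$ is minimal. The integer $\gamma_h$ is at most $e_hT\leq mT$, hence at most $L$. We have
\[
\be+e_h\ga\ \geq\ \be+\gamma_h\e .
\]
Indeed, on $J$ this follows from the choice of $h$, and outside $J$ both sides are infinite. The two sides belong to $\Sbar$ and have the same finite $h$-th component. By \eqref{stable} they are equal. Therefore $e_h\gamma_j=\gamma_he_j$ for every $j\in J$.
\end{proof}

Let $k$ be a field. We denote by $B_\ell\subseteq k[[t]]^d$ the ring of the sums $\sum_\lambda c_\lambda t^{\ell\al_\lambda}$, where $c_\lambda\in k$, $\al_\lambda\in\Sbar$, and only finitely many terms are nonzero modulo each power of $t$.

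\begin{teo}\label{powers}
If $\ell\geq m^2$, then $\ord f\in\Sbar$ for every $f\in B_\ell$.
\end{teo}

\begin{proof}
We may assume $f\neq0$. Write $f(t)=g(t^\ell)$ with $g=\sum c_\lambda t^{\al_\lambda}$, and set $\bs b=\ord g$, so that $\ord f=\ell\bs b$. Since $S$ is local, all the components of $g$ have the same constant term. If it is nonzero, then $\bs b=\bs0$. So we assume that it is zero.

Since $\Sbar$ is closed under $\wedge$, it is enough to find, for each $i\in\supp\bs b$, an element $\de\in\Sbar$ with
\begin{equation}\label{goal}
\de\geq\ell\bs b,\qquad \delta_i=\ell b_i .
\end{equation}
One of the exponents $\al_\lambda$, say $\ga$, has $\gamma_i=b_i$. It is nonzero, so $T=b_i/e_i\geq1$. Let $u$, $\be$ and $J$ be given by Lemma \ref{separation} for $i$ and $T$. Notice that $i\in J$.

Let $\rho\leq T$ be a rational number and let $j\in J$. The coefficient of $t^{\rho e_j}$ in the $j$-th component of $g$ is the sum of the $c_\lambda$ for which the $j$-th component of $\al_\lambda$ equals $\rho e_j$. By assertion 2 of the lemma, this set of indices $\lambda$ does not depend on $j\in J$. Hence neither does the coefficient. For $j=i$ it is zero when $\rho<T$ and nonzero when $\rho=T$. Applying assertion 2 also to $\ga$, we obtain
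\[
b_j=\gamma_j=Te_j\qquad\text{for every } j\in J .
\]

Write $\ell=qe_i+s$ with $0\leq s<e_i$. Then $qb_i=(\ell-s)T\geq(m^2-m)T\geq u$. Therefore
\[
\de=\be+s\ga+(qb_i-u)\e
\]
belongs to $\Sbar$. For $j\notin J$ we have $\delta_j=\infty$. For $j\in J$ we have
\[
\delta_j\geq (sT+qb_i)e_j=\ell Te_j=\ell b_j ,
\]
with equality for $j=i$. This proves \eqref{goal}.
\end{proof}

As a first consequence, every good semigroup agrees with the semigroup of a complex curve up to a factor depending only on the multiplicity.

\begin{cor}
For every $\ell\geq m^2$ there is a complex curve singularity $R$ such that $\{\ell\al:\al\in S\}\subseteq v(R)\subseteq S$.
\end{cor}

\begin{proof}
Take $k=\CC$ and $R=B_\ell+(t^n\CC[[t]])^d$, with $n$ as in Lemma \ref{trunc}. The normalization of $R$ is $\CC[[t]]^d$, and adding to $f\in B_\ell$ an element of the second summand does not change $\ord f\wedge\bs n$.
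\end{proof}

\section{The curve of a good semigroup}

We can now prove the main theorem. Let $\al^{(1)},\ldots,\al^{(r)}$ be the element $\e$ together with the nonzero elements of $\mathcal G$. By Proposition \ref{gens}, $r<2^m$.

\begin{teo}\label{main}
Let $S\subseteq\N^d$ be a local good semigroup of multiplicity $m$ and let $\ell\geq m^2$. Let $k$ be an infinite field, and let $K=k(z_1,\ldots,z_r)$ be an extension of degree $\ell^r$ such that $z_j^\ell\in k\setminus\{0\}$ for every $j$. Then
\[
R=k\big[\big[z_1t^{\al^{(1)}},\ldots,z_rt^{\al^{(r)}}\big]\big]\subseteq K[[t]]^d
\]
is a curve singularity over $k$ with $d$ branches and with $v(R)=S$. Its residue degrees are at most $\ell^r$.
\end{teo}

\begin{proof}
By Lemma \ref{recognize} it is enough to prove that $\ord R=\Sbar$. The set $\ord R$ contains $\bs0$, the vector $\ord0=(\infty,\ldots,\infty)$ and the $\al^{(j)}$, and it is closed under $+$ and $\wedge$. Hence it contains $\Sbar$, by Proposition \ref{gens}.

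For the other inclusion set $y_j=z_jt^{\al^{(j)}}$ and $P=\{0,\ldots,\ell-1\}^r$. For $\mu\in P$ set $\al(\mu)=\sum_j\mu_j\al^{(j)}\in\Sbar$. Every power series in $r$ variables can be written as $\sum_{\mu\in P}Y^\mu F_\mu(Y_1^\ell,\ldots,Y_r^\ell)$. Since $y_j^\ell\in k\,t^{\ell\al^{(j)}}$, every $f\in R$ has the form
\[
f=\sum_{\mu\in P}z^\mu\,t^{\al(\mu)}f_\mu,\qquad f_\mu\in B_\ell .
\]
The $\ell^r$ monomials $z^\mu$ span $K$ over $k$, so they are linearly independent. The series $t^{\al(\mu)}f_\mu$ have coefficients in $k$. Therefore no cancellation between different summands is possible on any branch, and
\[
\ord f=\bigwedge_{\mu\in P}\big(\al(\mu)+\ord f_\mu\big).
\]
By Theorem \ref{powers} every $\ord f_\mu$ belongs to $\Sbar$. Hence $\ord f\in\Sbar$.
\end{proof}

For the last part of the next corollary we use one of the quadratic extensions studied in \cite{BDS}.

\begin{cor}\label{overQ}
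Every local good semigroup of multiplicity $m$ is the value semigroup of a curve singularity over $\Q$ with residue degrees at most $m^{2^{m+1}}$. It is also the value semigroup of a Gorenstein curve singularity over $\Q$ with residue degrees at most $2m^{2^{m+1}}$.
\end{cor}

\begin{proof}
Take $\ell=m^2$, distinct primes $p_1,\ldots,p_r$ not dividing $\ell$, and $z_j=\sqrt[\ell]{p_j}$. The prime $p_j$ is unramified in $\Q(z_1,\ldots,z_{j-1})$, so $Z^\ell-p_j$ is an Eisenstein polynomial over this field. Hence $[K:\Q]=\ell^r$, and Theorem \ref{main} gives a ring $R$ as in the first assertion.

Since $R$ is complete and reduced of dimension one, it has a canonical ideal $\omega$ \cite[Proposition 3.3.18]{BH}. We may assume $\omega\subseteq\mathfrak m$. Choose a prime $p$ with $\sqrt p\notin K$ and set
\[
R'=R\oplus\sqrt p\,\omega\subseteq K(\sqrt p)[[t]]^d .
\]
We have $\ord(f+\sqrt p\,g)=\ord f\wedge\ord g$ for $f\in R$ and $g\in\omega$. Thus $\ord R'=\Sbar$, and $v(R')=S$ by Lemma \ref{recognize}. The canonical module of $R'$ is $\operatorname{Hom}_R(R',\omega)$ \cite[Theorem 3.3.7]{BH}. Since $\operatorname{Hom}_R(\omega,\omega)=R$, this module is freely generated over $R'$ by the map $f+\sqrt p\,g\mapsto g$. Hence $R'$ is Gorenstein.
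\end{proof}

Thus the symmetry of the value semigroup of a Gorenstein ring (see \cite{Ku}, \cite{CDK}) can fail in an arbitrary way outside the residually rational case.

\begin{oss}
The construction can also be read over $\CC$. Let $G$ be the group of the $r$-tuples $\zeta$ of $\ell$-th roots of unity, and let $X\subseteq(\CC^r,0)$ be the union of the branches
\[
t\mapsto\big(\zeta_1t^{\alpha^{(1)}_i},\ldots,\zeta_rt^{\alpha^{(r)}_i}\big),\qquad \zeta\in G,\ i\in I .
\]
The group $G$ acts on $X$, and the branches form $d$ orbits. To a function on $X$ assign its least order along each orbit. The vectors obtained are exactly those of $\Sbar$. The proof is the same, with the independence of the characters $\zeta\mapsto\zeta^\mu$ in place of that of the $z^\mu$.
\end{oss}

\begin{ex}
For the semigroup of Example \ref{example} we can take $\ell=25$. Two of the seven generators are $x=\sqrt[25]{2}\,(t^4,t)$ and $y=\sqrt[25]{3}\,(t^6,0)$. No rational combination of $y^2$ and $x^3$ cancels on the first branch, so the forbidden order $(\infty,3)$ does not appear. There is a cancellation in $8y^{50}-9x^{75}$, but its order $(\infty,75)$ belongs to $\Sbar$.
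\end{ex}

\section{The role of the residue fields}

If no bound on the residue degrees is required, the axiom (G2) is not needed, and we get a complete description of value semigroups.

\begin{teo}\label{char}
Let $k$ be an infinite field which is neither algebraically closed nor real closed. For a subset $S\subseteq\N^d$ the following assertions are equivalent.
\begin{enumerate}
\item $S$ is a local submonoid satisfying (G1) and (G3).
\item $S$ is the value semigroup of a curve singularity over $k$.
\item $S$ is the value semigroup of a one-dimensional Noetherian analytically unramified local ring with infinite residue field.
\end{enumerate}
\end{teo}

\begin{proof}
Clearly 2 implies 3, and 3 implies 1 by Remark \ref{necessary}. Assume 1 and take $n$ as in Lemma \ref{trunc}. Let $\ga^{(1)},\ldots,\ga^{(s)}$ be the nonzero elements of $\Sbar$ whose finite components are less than $2n$.

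Let $\ga\in\Sbar$ and $i\in\supp\ga$. We claim that some sum of the $\ga^{(j)}$ lies above $\ga$ and has $i$-th component $\gamma_i$. If $\gamma_i<n$, replace by $\infty$ the components of $\ga$ which are at least $n$. If $\gamma_i\geq n$, write $\gamma_i$ as a sum of integers in $[n,2n)$ and use elements with support $\{i\}$. Thus the $\ga^{(j)}$ generate $\Sbar$ under $+$ and $\wedge$.

By the Artin--Schreier theorem the algebraic closure of $k$ has infinite degree over $k$. It contains elements of arbitrarily large degree: use the primitive element theorem if $k$ is perfect, and iterated $p$-th roots otherwise. Choose $z$ of degree at least $n^s$, and set
\[
y_j=z^{\,n^{j-1}}\,t^{\ga^{(j)}},\qquad R=k[[y_1,\ldots,y_s]] .
\]
By the previous paragraph $\ord R\supseteq\Sbar$. Modulo $t^n$, every $f\in R$ is a linear combination of monomials of degree less than $n$ in the $y_j$. The coefficients of these monomials are distinct powers of $z$ with exponent less than $n^s$, so they are linearly independent over $k$. Hence $\ord f\wedge\bs n$ is the infimum of $\bs n$ and of some elements of $\Sbar$. It follows that $\ord f\in\Sbar$, and we conclude by Lemma \ref{recognize}.
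\end{proof}

The next example shows that the uniform bound of Theorem \ref{main} does depend on (G2).

\begin{ex}\label{nog2}
For $n\geq2$ let
\[
S_n=\{\bs0\}\cup\{(a,b):1\leq a\leq b\}\cup\{(a,b):a\geq1,\ b\geq n\}.
\]
This is a local monoid of multiplicity $2$ satisfying (G1) and (G3). Suppose $v(R)=S_n$, and take $x,y\in R$ with values $(1,1)$ and $(1,n)$. Assume that the first residue degree is less than $n$. Then there are $u_j\in R$ such that $1+u_1Z+\cdots+u_{n-1}Z^{n-1}$ vanishes at the nonzero residue of $y/x$ on the first branch. The element
\[
g=x^{n-1}+u_1x^{n-2}y+\cdots+u_{n-1}y^{n-1}
\]
has $v_1(g)\geq n$ and $v_2(g)=n-1$. By Remark \ref{necessary}, $v(g)\wedge v(x^n)=(n,n-1)$ belongs to $S_n$, which is false. Hence the first residue degree is at least $n$.
\end{ex}

We now show that the bound for good semigroups must grow at least exponentially with the multiplicity. We use matroids, whose relation with value semigroups is known (see for instance \cite{GN}), and Nelson's theorem \cite{Ne}: for $q\geq12$, at most $2^{q^3/4}$ matroids on $\{1,\ldots,q\}$ are representable over some field.

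\begin{prop}\label{lower}
For every $d\geq12$ there is a local good semigroup $S\subseteq\N^d$ of multiplicity $d$ such that every ring $R$ with $v(R)=S$ has a residue degree at least $2^{d/3}/d^2$. In particular Theorem \ref{char} is false over algebraically closed fields and over real closed fields.
\end{prop}

\begin{proof}
For a matroid $M$ on $I$ without loops, let $S_M$ consist of $\bs0$ and of the vectors $\al\geq(1,\ldots,1)$ such that $F(\al)=\{i:\alpha_i\geq2\}$ is a flat of $M$. This is a local monoid with $\e=(1,\ldots,1)$, and it satisfies (G1) and (G3).

We check (G2) for $\al\neq\be$ with $\alpha_i=\beta_i$. If $\alpha_i\geq2$, increase the $i$-th component of $\al\wedge\be$. If $\alpha_i=1$, let $F=F(\al)\cap F(\be)$ and let $F'$ be the closure of $F\cup\{i\}$. By the exchange property, $F'\setminus F$ is disjoint from $F(\al)\cup F(\be)$. So we may raise to $2$ the components of $\al\wedge\be$ with index in $F'\setminus F$. Thus $S_M$ is good.

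Set $s=\lfloor d/2\rfloor$ and divide the $s$-subsets of $I$ into $d$ families according to their sum modulo $d$. Two members of the same family never differ by a single exchange. Hence every subfamily is the set of non-bases of a loopless matroid of rank $s$. In this way one obtains at least $2^{\binom ds/d}$ matroids (this construction is from \cite{Kn} and \cite{GS}).

Suppose that $v(R)=S_M$ and that the residue degrees of $R$ are at most $N$. Embed each $\mathfrak n_i/\mathfrak n_i^2$ in $k^N$, and let $V\subseteq(k^N)^d$ be the image of $\mathfrak m$. By Remark \ref{necessary} every vector of $V$ is the image of a non-zero-divisor. So $F\subseteq I$ is a flat if and only if some vector of $V$ vanishes exactly in the blocks indexed by $F$. Let $V_F$ be the projection of $V$ to these blocks. Since $k$ is infinite, $F$ is a flat if and only if $\dim V_{F\cup\{i\}}>\dim V_F$ for every $i\notin F$. Therefore $M$ is determined by the representable matroid of the $dN$ coordinate functions on $V$.

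If this holds for all the matroids above with the same $N$, Nelson's theorem gives $(dN)^3/4\geq\binom ds/d\geq2^d/(2d^2)$. Hence $N\geq2^{d/3}/d^2$. The last assertion follows because over the fields in question all residue degrees are at most $2$.
\end{proof}

We conclude with complex curves. Fix $\e$. By Proposition \ref{gens}, a good semigroup with least nonzero element $\e$ is determined by a list of integers of fixed length. For each class modulo $\e$ we record the element of $\mathcal G$ in that class, or $(\infty,\ldots,\infty)$ if there is none, and we write $-1$ for $\infty$. We call these integers the \emph{Ap\'ery coordinates} of $S$.

We use a consequence of the elimination of field quantifiers due to Pas \cite{Pa}: a subset of $\Z^q$ which is definable without parameters in the valued field $\CC((x))$ is definable in $(\Z,+,\leq)$. By Presburger's theorem it is then a finite Boolean combination of linear inequalities and congruences. Such a description can be computed, since the theory of this valued field is decidable by the Ax--Kochen--Ershov theorem. The idea of applying quantifier elimination to the bases of subrings comes from \cite{GSS}.

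\begin{teo}\label{complex}
For every $\e$ one can compute a finite Boolean combination $\Phi_{\e}$ of linear inequalities and congruences with the following property. A local good semigroup with least nonzero element $\e$ is the value semigroup of a complex curve singularity if and only if its Ap\'ery coordinates satisfy $\Phi_{\e}$.
\end{teo}

\begin{proof}
Let $R$ be a complex curve singularity and let $x\in R$ have value $\e$. We can choose the parameters of the branches so that $\overline R=\CC[[t]]^d$ and $x=t^{\e}$. Then $\overline R$ is free of rank $m$ over $\mathcal O=\CC[[x]]$. A basis is given by the powers $t^a$, $0\leq a<e_i$, on each branch $i$, and its structure constants are $0$, $1$ and $x$. An element with coordinates $u_{i,a}\in\mathcal O$ has
\[
v_i=\min_{0\leq a<e_i}\,(e_i\ord_xu_{i,a}+a).
\]
The ring $R$ is the $\mathcal O$-span of the columns of an $m\times m$ matrix $U$ over $\mathcal O$ with $\det U\neq0$. Conversely, such a span is a complex curve singularity with normalization $\CC[[t]]^d$ as soon as it contains $1$, is closed under products, and has a local semigroup of values.

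These are first-order conditions on $U$ and $x$ in the language of valued fields, and so is the relation $\al\in v(R)$. The set $\Sbar$ is definable from $S=v(R)$, because $\al\in\Sbar$ means that $\al\wedge\bs n\in S$ for all large $n$. Hence one first-order formula expresses that $v(R)$ has least nonzero element $\e$ and has given Ap\'ery coordinates. Here we use that the number of these coordinates depends only on $\e$.

Now quantify existentially over $U$ and over the element $x$ of order one. The resulting formula has no parameters, and it defines the set of the Ap\'ery coordinates of the value semigroups of complex curves. The result recalled above gives $\Phi_{\e}$.
\end{proof}

In particular, in fixed multiplicity one can decide whether a good semigroup comes from a complex curve in time polynomial in the number of digits of its Ap\'ery coordinates.

\end{document}
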